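\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\NN{{\cal N}}
\def\Po{\mathbb{P}}
\def\Pb{\bar{\mathbb{P}}}
\def\yb{{\bar y}}
\def\pb{{\bar p}}
\def\cb{\bar\chi}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\pa{\partial}
\def\Gt{{\widetilde G}}
\def\et{{\tilde\epsilon}}
\def\Jac{{\rm Jac}}
\def\hd#1{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Cubic interactions and chiral theories for arbitrary spin

\medskip
$\NN$-extended massless supermultiplets in $AdS_4$}

\vspace{1cm}
{\bf Abstract}
\end{center}

Massless supermultiplets of arbitrary integer and half-integer spin in $AdS_4$ are considered in light-cone gauge, for every number $\NN\geq1$ of supersymmetries. We find all local $osp(\NN|4)$ invariant cubic vertices in closed superspace form, together with the cubic terms of all dynamical generators. The vertices are in one-to-one correspondence with the flat space ones, as Metsaev expected for $\NN\in4\mathbb N$. For chiral vertices, we prove that the superalgebra closes without higher terms if and only if the couplings obey a polynomial identity, which is the same in AdS and in flat space. This gives $\NN$-extended chiral higher-spin theories in $AdS_4$ with a purely cubic action, and it establishes the flat chiral model conjectured by Metsaev. In these theories the entire higher-spin superalgebra is realized by local nonlinear canonical transformations.

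\bigskip
Keywords: extended supersymmetry, higher-spin fields, AdS space, light-cone gauge, chiral theories.

\section{\large Introduction}

Light-cone gauge is the setting in which interactions of massless fields in four dimensions are known most completely. In flat space, the cubic vertices for bosonic fields and for the scalar $\NN$-extended supermultiplet go back to Refs.\cite{BBB,BBL}. Metsaev classified the cubic vertices of arbitrary spin supermultiplets for $\NN=1$ in Ref.\cite{M1}, and for $\NN\in4\mathbb N$ with $su(\NN)$ R-symmetry in Ref.\cite{M}. Two proposals were made in Ref.\cite{M}. The first is that the flat supervertices are in one-to-one correspondence with supervertices in $AdS_4$. The second is that an explicit choice of couplings, modelled on Refs.\cite{M91}, gives an $\NN$-extended version of the chiral higher-spin theory of Ref.\cite{PS}.

For bosonic fields the AdS problem has been solved. The cubic vertices were obtained in Ref.\cite{M18} and their couplings were studied in Ref.\cite{Sk}. Recently Kozaki and Neiman \cite{KN} found a closed form of the vertices, and proved that a consistent flat chiral theory remains consistent in (A)dS with no vertices beyond cubic. They left half-integer spins and supersymmetry open. On the supersymmetric side, a range of $\NN=1$ vertices in $AdS_4$ was built in the frame-like approach in Ref.\cite{KZ}, and flat chiral models with $\NN=1,4$ were studied in Ref.\cite{TW}. Covariant equations of motion for the chiral theory in (A)dS, which admit matrix and Clifford algebra factors, were given in Ref.\cite{SS}.

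In this paper we treat the supersymmetric problem in $AdS_4$ for all spins and all $\NN\geq1$. We classify the cubic vertices (Theorem 1), give a necessary and sufficient condition for the chiral vertices to be exact (Theorem 2), and construct the nonlinear higher-spin charges (Theorem 3). The proofs also cover flat space, where no R-symmetry has to be assumed, so the classifications of Refs.\cite{M1,M} are special cases. To our knowledge, Theorem 3 is new even for bosonic fields.

Several ingredients are borrowed. The view of flat chiral theories as self-dual Yang-Mills theories, with a Jacobi identity in place of the quartic constraint, is due to Ponomarev \cite{Pon}; see also Refs.\cite{Mon,Ser}. A deformed bracket for light-cone self-dual gravity in (A)dS appeared in Refs.\cite{LN}. Our Poisson structure is the one on supertwistor space used in Ref.\cite{MW}, and its bosonic Moyal deformation underlies the twistor actions of Refs.\cite{Tw}. Our nonlinear transformations come from a gauge fixing in the style of Drinfeld and Sokolov \cite{DS}, combined with a residue pairing in the style of Adler \cite{Ad}.

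Sec.2 describes the free superfields and Sec.3 states the equations for cubic vertices. Their general solution is presented in Sec.4. Chiral theories are the subject of Sec.5, and Sec.6 contains conclusions. The proofs occupy Appendices A, B and C.

\section{\large Light-cone gauge superfield formulation of free supermultiplets}

\noindent{\bf Coordinates and conventions}. The $AdS_4$ metric is $2z^{-2}(dx^+dx^-+dy\,d\yb)$, where $y=(x^1+{\rm i}z)/\sqrt2$ and $z>0$. In flat space the factor $z^{-2}$ is omitted. Fields are taken at $x^+=0$, and we set
\begin{equation}
\beta=\pa_{x^-}\,,\qquad p=\pa_y\,,\qquad \pb=\pa_\yb\,,\qquad \zeta=y-\yb\,.
\end{equation}
As usual in this approach, total derivatives are dropped and $\beta$ is invertible. Thus our identities are identities between multilinear kernels at generic longitudinal momenta. Fields and algebras are complexified; hermiticity is discussed in Sec.4. In general formulas, odd generators are multiplied by Grassmann parameters and treated as even.

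\hd{Superfields}. Let $\theta^i$, $i=1,\ldots,\NN$, be Grassmann coordinates. The multiplet with highest helicity $h\in\frac12\mathbb Z$ is described by an unconstrained superfield of Grassmann parity $2h$,
\begin{equation}
\Phi_h=\sum_{q=0}^\NN\frac1{q!}\,\theta^{i_1}\cdots\theta^{i_q}\,\phi_{h-\frac q2;\,i_1\ldots i_q}(x^-,y,\yb)\,,\qquad
\Lambda\equiv h-\tfrac12\nu\,,\quad \nu\equiv\theta^i\pa_{\theta^i}\,.
\end{equation}
Here $\Lambda$ is the helicity operator. The label used in Ref.\cite{M} is $\lambda=h-\frac14\NN$. Our components are $\beta^{-\Lambda}$ times the customary light-cone fields.

An arbitrary spectrum is specified by a vector superspace $E=\oplus_hE_h$, where $E_h$ is finite-dimensional and has parity $2h$. It carries a nondegenerate graded symmetric form $\langle\,,\rangle$ which pairs $E_h$ with $E_{\NN/2-h}$. All superfields are collected in one even $E$-valued field $\Phi$.

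\hd{Homogeneous variables}. With a formal variable $\tau$, we put
\begin{equation}
u_0=\tau\,,\qquad u_1=\tau\yb\,,\qquad \xi=\tau x^-\,,\qquad \psi^i=\tau\theta^i\,.
\end{equation}
An expression $\tau^nf(x^-,y,\yb,\theta)$ is regarded as a $y$-dependent function of degree $n$ in $u,\xi,\psi$. This only means that derivatives act by
\begin{equation}\label{der}
\pa_\xi=\tau^{-1}\beta\,,\quad \pa_{u_1}=\tau^{-1}\pb\,,\quad \pa_{\psi^i}=\tau^{-1}\pa_{\theta^i}\,,\quad
\pa_{u_0}=\tau^{-1}(\tau\pa_\tau-x^-\beta-\yb\pb-\nu)\,.
\end{equation}
We give the $E_h$ component of $\Phi$ the degree $2h-1$. The $E_h$ component of
\begin{equation}
A\equiv\pa_\xi\Phi
\end{equation}
then has degree $2h-2$. The integral, the scalar product, and the symplectic form on variations $\alpha,\alpha'$ of $A$ are
\begin{equation}\label{int}
\int F\equiv\int dx^-d^2y\,d^\NN\theta\;F\big|_{\tau^{\NN-3}}\,,\qquad
(F,F')\equiv\int\langle F,F'\rangle\,,\qquad
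\Omega(\alpha,\alpha')\equiv(\pa_\xi^{-1}\alpha,\alpha')\,,
\end{equation}
where $F|_{\tau^n}$ is the coefficient of $\tau^n$. In components, $\Omega$ is the standard light-cone form built from $\delta\phi_{-\Lambda}\,\beta\,\delta\phi_\Lambda$.

\hd{Superalgebras}. We add an auxiliary variable $w$ of degree one and define
\begin{equation}
v_0=\xi-yw\,,\qquad v_1=w\,,\qquad Z=(u_0,u_1,v_0,v_1,\psi^i)\,.
\end{equation}
Then $\pa_{v_0}=\pa_\xi$ and $\pa_{v_1}=\pa_w+y\pa_\xi$. The $y$-derivative at fixed $Z$ is
\begin{equation}
d_y=\pa_y+w\pa_\xi\,.
\end{equation}
The background enters through a constant bidifferential operator, in which superscripts label the functions acted on and $\alpha=0,1$:
\begin{align}
\Pi_{ab}&=\pa^{(a)}_{v_\alpha}\pa^{(b)}_{u_\alpha}-\pa^{(a)}_{u_\alpha}\pa^{(b)}_{v_\alpha}+\pa^{(a)}_{\psi^i}\pa^{(b)}_{\psi^i}
&&\hbox{in AdS},\label{PiA}\\
\Pi_{ab}&=\pa^{(a)}_{v_0}\pa^{(b)}_{u_1}-\pa^{(a)}_{u_1}\pa^{(b)}_{v_0}
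&&\hbox{in flat space}.\label{PiF}
\end{align}
In AdS, the superalgebra $\gf=osp(\NN|4)$ is generated by the vector fields
\begin{equation}
S^i_\alpha=u_\alpha\pa_{\psi^i}+\psi^i\pa_{v_\alpha}\,,\qquad
Q^i_\alpha=v_\alpha\pa_{\psi^i}-\psi^i\pa_{u_\alpha}\,.
\end{equation}
In flat space, $\gf$ is the Poincar\'e superalgebra. In terms of the spinors $\rho=(u_0,v_1)$ and $\mu=(v_0,u_1)$, it is spanned by $\rho\pa_\mu$, $\rho\pa_\psi$, $\psi\pa_\mu$ and the traceless parts of $\rho\pa_\rho$, $\mu\pa_\mu$. In both cases every $G\in\gf$ is a divergence-free linear vector field which obeys $[\Pi_{12},G^{(1)}+G^{(2)}]=0$.

\hd{Free transformations}. The field $A$ does not depend on $w$, so $GA$ is at most linear in $w$. We write the coefficient of $w$ as $G'A$. Here $G'$ is a combination of the derivatives (\ref{der}) with coefficients depending only on $y$. The free transformation is the $w$-independent expression
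\begin{equation}\label{free}
\delta^0_GA=GA-d_y\,G'\Phi\,.
\end{equation}
In other words, $w$ is moved to the left and replaced by $-\pa_y\pa_\xi^{-1}$. Using (\ref{der}) and $\beta^{-1}x^-\beta=x^--\beta^{-1}$, one finds the following operators on $\Phi_h$:
\begin{align}
P^+=u_0\pa_{v_0}&\ \to\ \beta\,, &
P^1=u_0\pa_{u_1}-v_1\pa_{v_0}&\ \to\ p+\pb\,,\nonumber\\
J^+=u_0\pa_{v_1}+u_1\pa_{v_0}&\ \to\ \beta(y+\yb)\,, &
D=u_1\pa_{u_1}-v_1\pa_{v_1}&\ \to\ yp+\yb\pb+1\,,\nonumber\\
P^-=v_1\pa_{u_1}&\ \to\ -p\pb/\beta\,, &
\bar J^-=v_0\pa_{u_1}&\ \to\ -yP^-+x^-\pb\,,\label{gen1}
\end{align}
\begin{align}
J^-=v_1\pa_{u_0}&\ \to\ -\yb P^-+(x^--2\Lambda\beta^{-1})p\,,\nonumber\\
K^-=v_0\pa_{u_0}&\ \to\ (x^-+yp\beta^{-1})(2\Lambda-1-x^-\beta-\yb\pb)\,.\label{gen2}
\end{align}
With $\chi=\pa_\theta$, $\cb=\beta\theta$ and the index $i$ suppressed, the AdS supercharges become
\begin{align}
&S_0\to\chi+\cb\,,\qquad S_1\to\yb\chi+y\cb\,,\qquad Q_1\to-\beta^{-1}(p\chi+\pb\cb)\,,\nonumber\\
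&Q_0\to x^-(\chi+\cb)+\beta^{-1}\big(yp\,\chi+(\yb\pb-2\Lambda)\cb\big)\,.\label{gen3}
\end{align}
Both algebras contain $P^\pm$, $P^1$, $J^+$ and $J^-+\bar J^-$. The AdS algebra also contains $D$ and $K^-$, and the flat algebra contains $J^-$ and $\bar J^-$ separately. After the rescaling by $\beta^\Lambda$, (\ref{gen1}),(\ref{gen2}) are the usual light-cone conformal generators of a massless field. As in Ref.\cite{M18}, $so(3,2)$ is the conformal subalgebra that preserves the plane $z=0$.

\hd{Mirror map}. Let $R$ interchange $y$ and $\yb$. The invertible operator
\begin{equation}\label{mir}
{\cal P}=R\,\prod_{i=1}^\NN(\theta^i+\pa_{\theta^i})\;\beta^{2\Lambda}
\end{equation}
takes a superfield with label $h$ to one with label $\frac12\NN-h$. Up to a common sign of $\chi,\cb$, conjugation by $\cal P$ acts as
\begin{equation}
y\leftrightarrow\yb\,,\qquad p\leftrightarrow\pb\,,\qquad\chi\leftrightarrow\cb\,,\qquad\Lambda\to-\Lambda\,,\qquad x^-\to x^--2\Lambda\beta^{-1}\,.
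\end{equation}
This substitution leaves each operator in (\ref{gen3}) unchanged. In flat space it permutes the generating set $J^-,\bar J^-,\beta y,\beta\yb,\chi,\cb$. So $\cal P$ intertwines the free transformations, up to an automorphism of $\gf$. The reflection $z\to-z$ is harmless, since our arguments use only $\zeta\neq0$.

\section{\large Complete system of equations for cubic vertices}

In an interacting theory, each $G\in\gf$ is represented by a functional $G_{[2]}+G_{[3]}+\ldots$, where $G_{[n]}$ has degree $n$ in $\Phi$ and $G_{[2]}=\frac12(\Phi,\delta_G^0A)$. The cubic terms are subject to three requirements.

\hd{Closure}. At cubic order, the Poisson bracket relations read
\begin{equation}\label{coc}
\delta^0_G\,\Gt_{[3]}-\delta^0_\Gt\,G_{[3]}=[\Gt,G]_{[3]}\,,\qquad G,\Gt\in\gf\,.
\end{equation}

\hd{Kinematical translations}. The translations that lie in $\gf$ and preserve the surface $x^+=0$ have no cubic terms. Nothing needs to be assumed about the other kinematical generators.

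\hd{Locality}. For each triple of superfields, $G_{[3]}$ has the form
\begin{equation}\label{loc}
X=\int dx^-d^2y\;{\cal X}(x^-,y,\yb;\beta_a,p_a,\pb_a)\,\Phi_{h_1}\Phi_{h_2}\Phi_{h_3}\,.
\end{equation}
Derivatives with label $a$ act on the $a$-th superfield only. The kernel $\cal X$ is a linear form on the Grassmann algebra of $\theta_1,\theta_2,\theta_3$. It is polynomial in $x^-$, $p_a$, $\pb_a$, $\beta_a^{\pm1}$, and smooth in $y,\yb$ in the bulk. In AdS, negative powers of $z$ are therefore allowed.

\medskip
A solution is called trivial if $G_{[3]}=\delta^0_GX$ for all $G$, with one local $X$. Trivial solutions are produced by local canonical field redefinitions.

\section{\large Cubic interaction vertices}

For a triple of superfields we define
\begin{align}
H&=h_1+h_2+h_3-\tfrac12\NN\,,& \Pb&=\beta_1\pb_2-\beta_2\pb_1\,,\nonumber\\
\bar H&=\NN-h_1-h_2-h_3\,,& \Po&=\beta_1p_2-\beta_2p_1\,.
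\end{align}
The mirror map interchanges the two lines. A {\it set of chiral couplings} is a trilinear form $C$ on $E$ which vanishes unless $H$ is a positive integer, is graded symmetric for even $H$, and is graded antisymmetric for odd $H$. It determines bilinear maps
\begin{equation}\label{fk}
f_k:E_{h_2}\times E_{h_3}\to E_{h_2+h_3-1-k}\,,\qquad
\langle e_1,f_k(e_2,e_3)\rangle=C(e_1,e_2,e_3)\quad\hbox{for }H=k+1\,,
\end{equation}
and an antisymmetric bracket of even $E$-valued functions,
\begin{equation}\label{br}
[F_1,F_2]=f(\Pi_{12})(F_1,F_2)\,,\qquad f(s)\equiv\sum_{k\geq0}s^kf_k\,.
\end{equation}
The bracket preserves the assignment of degree $2h-2$ to $E_h$. No Jacobi identity is assumed here. For an infinite spectrum, sums over external helicities are formal. By (\ref{fk}), any iterated bracket has finitely many terms once the external helicities are fixed.

\hd{Theorem 1}. {\it Let $\NN\geq1$, and let the background be $AdS_4$ or flat space. For any set of chiral couplings $C$, the functionals
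\begin{equation}\label{G3}
G_{[3]}=-\tfrac13\,\big(\Phi,[\pa_\xi\Phi,G'\Phi]\big)\,,\qquad G\in\gf\,,
\end{equation}
solve the equations of Sec.3. Every solution is the sum of a solution (\ref{G3}) with couplings $C$, the mirror image of a solution (\ref{G3}) with couplings $\bar C$, and a trivial solution. Both $C$ and $\bar C$ are unique.

In particular, three distinct multiplets have one chiral vertex if $H$ is a positive integer, one antichiral vertex if $\bar H$ is a positive integer, and no other vertex.}

\medskip
Existence is proved in Appendix A and completeness in Appendix C. For kinematical generators, $G'$ is a multiple of $\pa_\xi$ and (\ref{G3}) vanishes. For the dynamical AdS generators one has
\begin{equation}
\begin{array}{c|ccccc}
G&\ P^-\ &\ J^-+\bar J^-\ &\ K^-\ &\ Q_1^i\ &\ Q_0^i\\ \hline
G'&\pa_{u_1}&\pa_{u_0}-y\pa_{u_1}&-y\pa_{u_0}&\pa_{\psi^i}&-y\pa_{\psi^i}
\end{array}
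\end{equation}

\hd{Superspace form of the vertex}. In the original variables the cubic Hamiltonian is
\begin{equation}
P^-_{[3]}=-\frac16\sum_{h_1,h_2,h_3}\int dx^-d^2y\,d^\NN\theta\;V_{h_1h_2h_3}\,C(\Phi_{h_1},\Phi_{h_2},\Phi_{h_3})\Big|_{\theta_a=\theta}\,.
\end{equation}
In flat space $V_{h_1h_2h_3}=\Pb^H$. In AdS, as we show in Appendix B,
\begin{equation}\label{V}
V_{h_1h_2h_3}=\Pb\;\pa_t^{H-1}\Big[(1+t\beta_2)^{H-2h_1+\nu_1}(1-t\beta_1)^{H-2h_2+\nu_2}
\,e^{\,t(\zeta\Pb+\pa_{\theta_1^i}\pa_{\theta_2^i})}\Big]_{t=0}\,.
\end{equation}
The operators $\nu_a$ stand to the left of the $\theta$-derivatives, and $\Pb$ does not act on $\zeta$. The term with the most transverse derivatives is $\zeta^{H-1}\Pb^H$.

Let us comment on this result.

\noindent{\bf i}) In the notation of Ref.\cite{M}, $H=\frac14\NN+\sum_a\lambda_a$ and $\bar H=\frac14\NN-\sum_a\lambda_a$. The restrictions found there thus hold for all $\NN$ and in both backgrounds. The one-to-one correspondence between AdS and flat vertices is given by taking the leading term.

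\noindent{\bf ii}) In components, the AdS vertex contains more than the flat one. The term in (\ref{V}) with $j$ contractions $\pa_{\theta_1^i}\pa_{\theta_2^i}$ couples fields of total helicity $H-j$. The terms with $j\geq1$ are absent in flat space, and they use the invariant metric of $so(\NN)$. For $\NN=1$ and $H\geq2$ there are three component vertices with $j=0$ and one with $j=1$. This is the pattern observed in Ref.\cite{KZ}.

\noindent{\bf iii}) If the Grassmann variables are dropped, the expansion of (\ref{V}) gives, up to normalization, the local bosonic vertex in Eq.(10) of Ref.\cite{KN}.

\noindent{\bf iv}) For the $\NN=8$ supergravity multiplet, $h_a=2$ and $H=2$. Its unique chiral AdS vertex is
\begin{equation}
V_{222}=\Pb\,\big(\zeta\Pb+(\nu_1-2)\beta_2-(\nu_2-2)\beta_1+\pa_{\theta_1^i}\pa_{\theta_2^i}\big)\,.
\end{equation}
The last term has total helicity one, as befits an $so(8)$ gauge coupling.

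\noindent{\bf v}) For real fields, hermitian conjugation maps solutions to solutions, and it turns a leading term proportional to $\Pb^H$ into one proportional to $\Po^H$. The conjugates of (\ref{G3}) can therefore replace the mirror images in Appendix C. Up to trivial terms, the hermitian cubic Hamiltonians are $P^-_{[3]}+{\rm h.c.}$ with arbitrary complex $C$.

\section{\large Chiral theories to all orders}

We now set $\bar C=0$ and ask when no higher terms are needed.

\hd{Theorem 2}. {\it Let $\NN\geq1$. For any spectrum $E$ and any chiral couplings $C$, the following are equivalent.

\noindent{\rm(a)} The AdS generators $G_{[2]}+G_{[3]}$ obey the relations of $osp(\NN|4)$ exactly.

\noindent{\rm(b)} The flat generators $G_{[2]}+G_{[3]}$ obey the relations of the Poincar\'e superalgebra exactly.

\noindent{\rm(c)} For commuting variables $s_{ab}=-s_{ba}$ and all even $e_1,e_2,e_3$ in the Grassmann envelope of $E$,}
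\begin{equation}\label{jac}
f(s_{13}+s_{23})\big(f(s_{12})(e_1,e_2),e_3\big)+\hbox{cyclic}=0\,.
\end{equation}

The proof is given in Appendix A. When (\ref{jac}) holds, the complete light-cone action is
\begin{equation}\label{act}
S=\int dx^+\Big(\tfrac12\big(\Phi,(\pa_{x^+}\pa_\xi+\pa_y\pa_{u_1})\Phi\big)+\tfrac13\big(\Phi,[\pa_\xi\Phi,\pa_{u_1}\Phi]\big)\Big)\,.
\end{equation}

\hd{Chiral higher-spin supergravity}. Let $B=B_0\oplus B_1$ be a finite-dimensional associative superalgebra with a nondegenerate supertrace of parity $\NN$. For even $\NN$ one can take $B={\rm Mat}(m|n)$. For odd $\NN$ one can take $B={\rm Mat}(n)\oplus\gamma\,{\rm Mat}(n)$, with $\gamma$ odd, $\gamma^2=1$ and ${\rm str}(a+\gamma b)={\rm tr}\,b$. Set $E_h=B_{2h\,{\rm mod}\,2}$, $\langle e,e'\rangle={\rm str}(ee')$ and
\begin{equation}\label{C}
C(e_1,e_2,e_3)=\frac{g\,\ell^{H-1}}{(H-1)!}\;{\rm str}\big(e_1e_2e_3+(-)^He_1e_3e_2\big)\,.
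\end{equation}
Then $f(s)(e_1,e_2)=g\big(\exp(\ell s)\,e_1e_2-\exp(-\ell s)\,e_2e_1\big)$. In (\ref{jac}), each ordered product $e_ae_be_c$ occurs twice, with opposite signs and the same factor $g^2\exp\ell(s_{ab}+s_{ac}+s_{bc})$. Hence (\ref{jac}) holds, and (\ref{act}) is an exactly $osp(\NN|4)$ invariant theory for every $\NN$. Its bracket is the commutator of a Weyl-Clifford star product.

\hd{The chiral model conjectured in Ref.\cite{M}}. Take $\NN\in4\mathbb N$ and $B={\rm Mat}(n)$, so that only integer $h$ occur. Restrict $E_h$ to the matrices with $e^T=(-)^he$. This is consistent, because for such matrices
\begin{equation}
f_k(e_1,e_2)^T=(-)^{h_1+h_2-1-k}f_k(e_1,e_2)\,.
\end{equation}
The resulting spectrum is that of the $o(n)$ model in Ref.\cite{M}. We identify $\Phi_h$ with the Fourier transform of the superfield $\beta^{-\lambda}\Phi^*_\lambda$ used there, with $\yb=x^R$. In the kinetic term of Ref.\cite{M}, this rescaling produces a sign $(-)^\lambda$, and writing the index contraction as a trace produces $(-)^h$. The product of the two signs is constant. So, up to normalization, the flat action (\ref{act}) is the chiral model with the conjectured couplings
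\begin{equation}
C^{\lambda_1\lambda_2\lambda_3}=\frac{g\,k^{\lambda_1+\lambda_2+\lambda_3+\NN/4}}{(\lambda_1+\lambda_2+\lambda_3+\frac14\NN-1)!}\,,\qquad k\propto\ell\,.
\end{equation}
By Theorem 2 this model is consistent to all orders, and the same couplings work in $AdS_4$. The unrestricted case $n=1$ gives the model with singlet superfields of all integer $\lambda$, provided that the kinetic terms of Ref.\cite{M} are weighted by $(-)^\lambda$.

\hd{Higher-spin symmetry}. Assume (\ref{jac}). Let $\hf$ be the space of $y$-independent $E$-valued polynomials $\kappa(Z)$ whose $E_h$ component has degree $2h-2$. It is a Lie superalgebra under (\ref{br}), and $\gf$ acts on it by derivations. We let $\kappa$ act on functions by $G=[\kappa,\cdot\,]$. For the AdS models (\ref{C}), $\hf$ is an extended higher-spin superalgebra of the Konstein-Vasiliev type \cite{KV}.

\hd{Theorem 3}. {\it Assume (\ref{jac}). For each $G\in\gf\ltimes\hf$ there is a unique $\epsilon_G$, polynomial in $w$, such that
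\begin{equation}\label{dG}
\delta_GA=GA-\nabla\epsilon_G\,,\qquad \nabla\equiv d_y+[A,\cdot\,]\,,
\end{equation}
is independent of $w$. These transformations are canonical and obey $[\delta_G,\delta_\Gt]=\delta_{[\Gt,G]}$ exactly. For fixed external helicities, their generators are polynomial in transverse derivatives. If $\kappa$ has degree $d$ in $v_0,v_1$, its generator has degree at most $d+2$ in $\Phi$.}

\medskip
Since $P^-$ belongs to this algebra, the transformations (\ref{dG}) are symmetries of the theory (\ref{act}), written at $x^+=0$. The proof in Appendix A also holds for $\NN=0$.

\section{\large Conclusions}

We have classified the cubic vertices of massless supermultiplets in $AdS_4$ for all spins and all $\NN$, and determined when the chiral vertices are exact. We have also realized the higher-spin superalgebra on the interacting light-cone fields. Three questions lie outside these results.

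\noindent{\bf i}) If both $C$ and $\bar C$ are nonzero, quartic terms are in general required. We have said nothing about their existence or locality.

\noindent{\bf ii}) Our analysis is classical and is carried out in the bulk. Boundary conditions at $z=0$ may break part of $\gf\ltimes\hf$, and the charges of Theorem 3 could be used to study this.

\noindent{\bf iii}) Light-cone vertices for massive supermultiplets in $AdS_4$ are not covered by our method, which relies on the conformal symmetry of free massless fields.

\appendix

\section{\large Nonlinear realization of the superalgebra}

Here we prove Theorems 2 and 3 and the existence part of Theorem 1. We take either $G\in\gf$ with arbitrary $C$, or $G\in\gf\ltimes\hf$ with $C$ obeying (\ref{jac}). We use the notation
\begin{equation}
\Jac(F_1,F_2,F_3)=[[F_1,F_2],F_3]+\hbox{cyclic}\,.
\end{equation}
By the Leibniz rule, $\Jac$ is the left side of (\ref{jac}) with $s_{ab}=\Pi_{ab}$. So (\ref{jac}) implies $\Jac=0$.

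\hd{Step 1. Integration by parts}. The integral (\ref{int}) clearly annihilates derivatives with respect to $y,\xi,u_1,\psi$. It also annihilates $\pa_{u_0}F$. Indeed, only $F=\tau^{\NN-2}f$ contributes, and under the integral $\NN-2-x^-\beta-\yb\pb-\nu$ becomes $\NN-2+1+1-\NN=0$.

On formal Laurent series in $w^{-1}$ we define
\begin{equation}
(\!(F,F')\!)=\int{\rm Res}_w\langle F,F'\rangle\,,
\end{equation}
where ${\rm Res}_w$ is the coefficient of $w^{-1}$. The functional $\int{\rm Res}_w$ annihilates all $Z$-derivatives and $d_y$. Therefore $d_y$ and the divergence-free vector fields $G\in\gf$ are skew with respect to $(\!(\,,)\!)$.

Since $\Pi_{ab}=-\Pi_{ba}$ and $\Pi_{aa}=0$, integration by parts in a triple product gives $\Pi_{12}=\Pi_{23}=\Pi_{31}$. Together with the symmetry of $C$, this makes $(\!(F_1,[F_2,F_3])\!)$ totally antisymmetric. Hence every operator $[F,\cdot\,]$ is skew, and so is $\nabla$.

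Finally, $d_y$ is a derivation of the bracket, because $\Pi$ has constant coefficients in $Z$. Each $G$ commutes with $d_y$ and is also a derivation. For $G\in\gf$ this is because $G$ preserves $\Pi$, and for $G\in\hf$ it follows from $\Jac=0$.

\hd{Step 2. The compensator}. We have $\nabla=w\pa_\xi+\pa_y+[A,\cdot\,]$, and the last two terms do not raise the degree in $w$. As $\pa_\xi$ is invertible, $\nabla$ raises the degree of a nonzero polynomial by exactly one. This proves that $\epsilon_G$ is unique.

Let $GA$ have degree at most $d$ in $w$, and put $\epsilon_G=\sum_{j=0}^{d-1}w^j\epsilon_j$. Positive powers of $w$ cancel in (\ref{dG}) if
\begin{equation}
\pa_\xi\epsilon_{j-1}=\big(GA-\pa_y\epsilon_G-[A,\epsilon_G]\big)\big|_{w^j}\,,\qquad j=d,\ldots,1\,.
\end{equation}
The right side involves only $\epsilon_i$ with $i\geq j$, so these equations determine $\epsilon_G$. The coefficient $\epsilon_j$ has degree at most $d-j$ in $A$, and hence $\delta_GA$ has degree at most $d+1$. Only $\beta$ is ever inverted. For $G\in\gf$ we obtain
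\begin{equation}\label{dlin}
\epsilon_G=G'\Phi\,,\qquad \delta_GA=\delta^0_GA-[A,G'\Phi]\,.
\end{equation}

\hd{Step 3. Commutators}. Write $\epsilon=\epsilon_G$ and $\et=\epsilon_\Gt$. Varying (\ref{dG}) gives
\begin{equation}
\delta_G\delta_\Gt A=\Gt(GA-\nabla\epsilon)-[GA-\nabla\epsilon,\et]-\nabla\delta_G\et\,.
\end{equation}
We use $\Gt\nabla\epsilon=\nabla\Gt\epsilon+[\Gt A,\epsilon]$ and
\begin{equation}\label{leib}
[\nabla\epsilon,\et]+[\epsilon,\nabla\et]=\nabla[\epsilon,\et]+\Jac(A,\epsilon,\et)\,.
\end{equation}
After antisymmetrization, the terms $[GA,\et]$ and $[\Gt A,\epsilon]$ cancel, and
\begin{equation}
[\delta_G,\delta_\Gt]A-\Jac(A,\epsilon,\et)=[\Gt,G]A-\nabla\big(\Gt\epsilon-G\et+\delta_G\et-\delta_\Gt\epsilon-[\epsilon,\et]\big)\,.
\end{equation}
The left side is independent of $w$, since either $\Jac=0$ or $\epsilon,\et$ are given by (\ref{dlin}). The argument of $\nabla$ is polynomial in $w$. The uniqueness in Step 2 now yields
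\begin{equation}\label{clo}
[\delta_G,\delta_\Gt]A=\delta_{[\Gt,G]}A+\Jac(A,\epsilon_G,\epsilon_\Gt)\,.
\end{equation}

\hd{Step 4. Invariance of $\Omega$}. The operator $\nabla$ is invertible on Laurent series in $w^{-1}$, and $\nabla^{-1}$ lowers the degree in $w$ by one. For $w$-independent $\alpha,\alpha'$ we have $\nabla^{-1}\alpha=w^{-1}\pa_\xi^{-1}\alpha+O(w^{-2})$, so that
\begin{equation}
\Omega(\alpha,\alpha')=(\!(\nabla^{-1}\alpha,\alpha')\!)\,.
\end{equation}
The linearization of the map $A\mapsto\delta_GA$ in the direction $\alpha$ is
\begin{equation}
T\alpha=L\alpha-\nabla\dot\epsilon(\alpha)\,,\qquad L\equiv G+[\epsilon,\cdot\,]\,,
\end{equation}
where $\dot\epsilon(\alpha)$ is polynomial in $w$. The operators $L$ and $\nabla$ are skew, and the pairing of two polynomials in $w$ vanishes. Therefore $\dot\epsilon$ drops out of
\begin{equation}\label{inv}
\Omega(T\alpha,\alpha')+\Omega(\alpha,T\alpha')=(\!(\nabla^{-1}(L\nabla-\nabla L)\nabla^{-1}\alpha,\alpha')\!)\,.
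\end{equation}
If $\Jac=0$, then (\ref{leib}) gives $L\nabla-\nabla L=[\delta_GA,\cdot\,]$. This operator does not raise the degree in $w$. The first argument on the right of (\ref{inv}) is then $O(w^{-2})$, and (\ref{inv}) vanishes.

For $G\in\gf$ and arbitrary $C$, the same computation shows that (\ref{inv}) is $O(C^2)$. By (\ref{dlin}), its left side is at most linear in $C$, so it vanishes in this case too.

\hd{Step 5. Generators}. By Step 4, the one-form $\alpha\mapsto\Omega(\alpha,\delta_GA)$ is closed. It is the differential of $\sum_nG_{[n]}$, where $G_{[n]}$ is $1/n$ times the part of $(\Phi,\delta_GA)$ of degree $n$ in $\Phi$. With Step 2 and (\ref{clo}), this proves Theorem 3.

For $G\in\gf$, (\ref{dlin}) gives $G_{[2]}$, the cubic term (\ref{G3}), and nothing else. The Poisson bracket of two generators has no constant term and generates the commutator (\ref{clo}). Since $\Jac$ is cubic in the fields, it affects only the quartic part of that bracket. Hence (\ref{coc}) holds for every $C$, which is the existence part of Theorem 1. The algebra closes exactly if and only if
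\begin{equation}\label{obs}
\Jac(\pa_\xi\Phi,G'\Phi,\Gt'\Phi)=0\qquad\hbox{for all }\ G,\Gt\in\gf\,.
\end{equation}
Thus (c) implies (a) and (b) in Theorem 2.

\hd{Step 6. Necessity of (\ref{jac})}. In either background we can choose $G'=\pa_{u_1}$ and $\Gt'=\eta\,\pa_{\psi^1}$, with $\eta$ odd. Polarize (\ref{obs}) in three independent superfields, and fix their labels and the label of the output. The relevant part of (\ref{jac}) is then a homogeneous polynomial ${\cal J}(s_{ab})$, of some degree $K$.

On $w$-independent functions, the part of $\Pi_{ab}$ of first order in $\pb$ is $\zeta\Pb_{ab}$ in AdS and $\Pb_{ab}$ in flat space, where $\Pb_{ab}=\beta_a\pb_b-\beta_b\pb_a$ and powers of $\tau$ are omitted. Since $\Jac$ is totally antisymmetric, the part of (\ref{obs}) of order $K+1$ in $\pb$ is a nonzero multiple of
\begin{equation}
{\cal J}(\Pb_{ab})\;\eta\,\big(\Pb_{23}\,\pa_{\theta_1^1}+\Pb_{31}\,\pa_{\theta_2^1}+\Pb_{12}\,\pa_{\theta_3^1}\big)\,.
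\end{equation}
Apply this to $\Phi_1$ proportional to $\theta^1$ and to $\theta$-independent $\Phi_2,\Phi_3$. The three pairs $(\beta_a,\pb_a)$ are unconstrained, so $\Pb_{12},\Pb_{23},\Pb_{31}$ are algebraically independent. Therefore ${\cal J}=0$, and each of (a), (b) implies (c).

\section{\large Derivation of the vertex (\ref{V})}

Put $k=H-1$. By the antisymmetry of the bracket, $V$ equals $\Pb$ times the operator $\Pi_{12}^k$ evaluated on $w$-independent functions of degrees $2h_1-2$ and $2h_2-2$. On such functions
\begin{equation}
\Pi_{12}=\Pi_B+\pa^{(1)}_{\psi^i}\pa^{(2)}_{\psi^i}\,,\qquad
\Pi_B=\pa_\xi^{(1)}Y^{(2)}-Y^{(1)}\pa_\xi^{(2)}\,,\qquad Y=\pa_{u_0}+y\pa_{u_1}\,.
\end{equation}
This operator commutes with $P^+$, so its coefficients do not depend on $x^-$. We compute them at $x^-=0$, $\tau=1$, and write $[t^r]$ for the coefficient of $t^r$.

Let $F=\tau^m\phi$ be independent of $\psi$. The operator $e^{tY}$ shifts $(u_0,u_1)=(1,\yb)$ to $(1+t,\yb+ty)$. For $r+s=k$ this gives
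\begin{equation}
\frac1{r!}Y^r\pa_\xi^sF=[t^r]\,(1+t)^{m-s}e^{\frac{t}{1+t}\zeta\pb}\,\beta^s\phi
=[t^r]\,(1-t)^{k-1-m}e^{t\zeta\pb}\,\beta^s\phi\,.
\end{equation}
The second equality follows by writing $[t^r]$ as a residue and taking $t/(1+t)$ as the new variable. The binomial expansion of $\Pi_B^k$ on functions of degrees $m_1,m_2$ now sums to
\begin{equation}\label{PiB}
\Pi_B^k=k!\,[t^k]\,(1+t\beta_2)^{k-1-m_1}(1-t\beta_1)^{k-1-m_2}\,e^{t\zeta\Pb}\,.
\end{equation}

Next consider the term $\binom kj\Pi_B^{k-j}(\pa^{(1)}_{\psi^i}\pa^{(2)}_{\psi^i})^j$ of $\Pi_{12}^k$. If $\nu_a$ Grassmann variables remain in the $a$-th function, their coefficient has degree $m_a=2h_a-2-j-\nu_a$. The exponent in (\ref{PiB}) becomes
\begin{equation}
(k-j)-1-m_a=H-2h_a+\nu_a\,,
\end{equation}
which does not depend on $j$. The sum over $j$ therefore exponentiates, and we arrive at (\ref{V}).

\section{\large Completeness of the list of cubic vertices}

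After polarization, the equations of Sec.3 decouple for different ordered triples of superfields. We fix one triple and an arbitrary solution, and we write $W=P^-_{[3]}$.

\hd{Step 1. Symbols}. In (\ref{loc}) we integrate by parts to eliminate $p_3$, $\pb_3$ and $\beta_3$. The expansion of $\beta_3^{-1}$ terminates, because the kernel is polynomial in $x^-$. The resulting kernel is unique. We call its degree in $p_{1,2},\pb_{1,2}$ the {\it order}, and its part of highest degree the {\it symbol}. In symbols, $\beta_3$, $p_3$, $\pb_3$ stand for $-\beta_1-\beta_2$, $-p_1-p_2$, $-\pb_1-\pb_2$.

The operator $\delta^0_{P^-}$ multiplies the coefficient of the highest power of $x^-$ in a symbol by
\begin{equation}\label{PP}
-\sum_{a=1}^3\frac{p_a\pb_a}{\beta_a}=\frac{\Po\Pb}{\beta_1\beta_2\beta_3}\,.
\end{equation}
Hence $\delta^0_{P^-}$ is injective on local functionals, raises the order by exactly two, and preserves the degree of the symbol in $x^-$. This gives the following rule.

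\medskip
\noindent($*$) {\it If $X$ is local, $\delta^0_{P^-}X$ has order at most $n$, and its part of degree $n$ does not depend on $x^-$, then that part is divisible by $\Po\Pb$.}

\hd{Step 2. Equations for the symbol}. Equation (\ref{coc}) with $\Gt=P^-$ reads
\begin{equation}\label{cW}
\delta^0_GW-[P^-,G]_{[3]}=\delta^0_{P^-}G_{[3]}\,.
\end{equation}
Taking $G$ to be a kinematical translation, we see that the kernel of $W$ depends on the coordinates only through $\zeta$ in AdS, and not at all in flat space. Suppose that $W\neq0$ has order $m$ and symbol $\sigma$. We write $\equiv$ for equality modulo $\Po\Pb$, put $r_a=p_a/\beta_a$, and consider AdS first.

The supercharges $Q_1,Q_0$ commute with $P^-$. By (\ref{gen3}), the parts of degree $m+1$ on the left of (\ref{cW}) are $-\sigma(q+\bar q)$ and $\sigma(yq+\yb\bar q)$, where
\begin{equation}
q_i=\sum_{a=1}^3r_a\pa_{\theta_a^i}\,,\qquad \bar q^{\,i}=\sum_{a=1}^3\pb_a\theta_a^i\,.
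\end{equation}
Since $y\neq\yb$, rule ($*$) gives
\begin{equation}\label{e1}
\sigma q_i\equiv0\,,\qquad\sigma\bar q^{\,i}\equiv0\,.
\end{equation}

The generators $J^-+\bar J^-$ and $K^-$ also commute with $P^-$. Each has the form $\varphi P^-$ plus an operator of order one, with $\varphi=-y-\yb$ and $\varphi=y\yb$ respectively. In particular,
\begin{equation}
K^-\to y\yb P^--\yb\,x^-\pb-y\,(x^--2\Lambda\beta^{-1})p+\hbox{terms of order zero}\,.
\end{equation}
Subtract $\delta^0_{P^-}(\varphi W)$ from both sides of (\ref{cW}), where $\varphi W$ is $W$ with its kernel multiplied by $\varphi$. The left side then has order at most $m+1$. Commuting the coordinates to the left of the kernel, we find that its parts of degree $m+1$ are $({\bf J}+\bar{\bf J})\sigma$ and $-(y{\bf J}+\yb\bar{\bf J})\sigma$, where
\begin{align}
\bar{\bf J}\sigma&=\sum_{a=1,2}\frac{\pb_a}{\beta_a}\,(p_a\pa_{p_a}+\beta_a\pa_{\beta_a})\,\sigma\,,\nonumber\\
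{\bf J}\sigma&=\sum_{a=1,2}r_a(\pb_a\pa_{\pb_a}+\beta_a\pa_{\beta_a})\,\sigma-2\sigma\sum_{a=1}^3r_a\Lambda_a\,.
\end{align}
Using $y\neq\yb$ again, we get
\begin{equation}\label{e2}
\bar{\bf J}\sigma\equiv0\,,\qquad{\bf J}\sigma\equiv0\,.
\end{equation}

For $G=J^+$, the commutator $[P^-,J^+]$ is a kinematical translation and $\delta^0_GW$ has order at most $m-1$. For $G=D$, we have $[P^-,D]=2P^-$, and $\delta^0_GW$ has order at most $m$, with top part $(m+1-\zeta\pa_\zeta)\sigma$. These two generators give
\begin{align}
\sum_{a=1,2}\beta_a(\pa_{p_a}+\pa_{\pb_a})\,\sigma&\equiv0\,,\label{e3}\\
(\zeta\pa_\zeta-m+1)\,\sigma&\equiv0\,.\label{e4}
\end{align}

In flat space, $v_1\pa_\psi$, $\psi\pa_{u_1}$, $J^-$ and $\bar J^-$ belong to $\gf$ separately. They give (\ref{e1}) and (\ref{e2}) directly, and (\ref{e3}) is unchanged. Equation (\ref{e4}) is replaced by $\pa_\zeta\sigma=0$.

\hd{Step 3. The order is positive}. If $m=0$, the expressions in (\ref{e1}) have degree one, so they vanish identically. Then $\sigma$ gives zero when composed with either of the operators
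\begin{equation}
\theta_1^1-\theta_3^1\,,\qquad \beta_2^{-1}\pa_{\theta_2^1}-\beta_3^{-1}\pa_{\theta_3^1}\,.
\end{equation}
Their anticommutator is $\beta_3^{-1}$, which forces $\sigma=0$. Hence $m\geq1$.

\hd{Step 4. Restriction to $\Po=0$}. On this locus $r_1=r_2=r_3=r$, and $\sigma$ restricts to a function $\sigma_0(\zeta,r,\beta_a,\pb_a)$. Let $N_\beta$ and $N_\pb$ be the Euler operators in $\beta_{1,2}$ and $\pb_{1,2}$. With derivatives taken at fixed $r$, equations (\ref{e2}),(\ref{e3}) become
\begin{gather}
\sum_{a=1,2}\pb_a\pa_{\beta_a}\sigma_0=0\,,\qquad
\Big(\pa_r+\sum_{a=1,2}\beta_a\pa_{\pb_a}\Big)\sigma_0=0\,,\label{r1}\\
(N_\beta+N_\pb-r\pa_r)\,\sigma_0=2\sigma_0\,(\Lambda_1+\Lambda_2+\Lambda_3)\,.\label{r2}
\end{gather}
The commutator of the operator in (\ref{r2}) with the second operator in (\ref{r1}) is $\pa_r$. So $\pa_r\sigma_0=0$. Equations (\ref{r1}) then say that $\sigma_0$ is an $sl(2)$ invariant of the two doublets $(\beta_a,\pb_a)$, that is, a function of their determinant $\Pb$. It has degree $m$ in $\pb$, and so $\sigma_0=\Pb^m\,I(\zeta)$, where $I$ is a linear form on the Grassmann algebra.

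Equations (\ref{e1}) now give
\begin{equation}
I\,(\theta_1^i-\theta_3^i)=I\,(\theta_2^i-\theta_3^i)=0\,,\qquad I\sum_{a=1}^3\pa_{\theta_a^i}=0\,.
\end{equation}
The first two relations show that $I$ factors through the restriction to $\theta_1=\theta_2=\theta_3$. The third shows that it is a multiple of the Berezin integral over this diagonal. That integral selects $\Lambda_1+\Lambda_2+\Lambda_3=H$, so (\ref{r2}) requires $m=H$ unless $\sigma_0=0$. Finally, (\ref{e4}) gives $I\propto\zeta^{H-1}$ in AdS.

Thus either $\sigma_0=0$, or $m=H\geq1$ and $\sigma_0$ is a constant multiple of the symbol of the chiral vertex. We apply the same argument to the mirror image of the solution. It shows that either $\sigma$ vanishes on $\Pb=0$, or $m=\bar H\geq1$ and $\sigma$ agrees there with a constant multiple of the symbol of the antichiral vertex.

\hd{Step 5. Induction on the order}. The chiral symbol vanishes on $\Pb=0$ and the antichiral symbol vanishes on $\Po=0$. By subtracting multiples of these two solutions, we can make the part $\sigma$ of degree $m$ vanish on both loci. It is then divisible by $\Po\Pb$.

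Let $X$ be the local functional with kernel $\beta_1\beta_2\beta_3\,\sigma/(\Po\Pb)$. It is invariant under the kinematical translations, so subtracting the trivial solution $\delta^0_GX$ preserves the requirements of Sec.3. By (\ref{PP}), this subtraction lowers the order of $W$. After finitely many repetitions we reach $W=0$.

Equation (\ref{cW}) now reads $\delta^0_{P^-}G_{[3]}=[G,P^-]_{[3]}$. The adjoint action of $P^-$ on $\gf$ is nilpotent, so some power of $\delta^0_{P^-}$ annihilates $G_{[3]}$. By injectivity, $G_{[3]}=0$ for all $G$. The original solution is therefore a combination of the chiral, antichiral and trivial solutions.

A nonzero combination of the chiral and antichiral vertices has a symbol that is not divisible by $\Po\Pb$. By ($*$) it is not trivial, so the coefficients are unique.

It remains to account for identical superfields. After integration by parts, the operators $\Pi_{12}$ and $\pa_\xi^{(1)}G'^{(2)}-G'^{(1)}\pa_\xi^{(2)}$ are both totally antisymmetric in the three labels. The trilinear form behind (\ref{G3}) therefore changes by $(-)^H$ under a transposition. By uniqueness, the coefficients found for the various ordered triples form sets of chiral couplings $C$ and $\bar C$ with the symmetry stated in Sec.4. This completes the proof of Theorem 1.

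\end{document}
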